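\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sn}[1]{{\left|\!\left|\!\left| #1 \right|\!\right|\!\right|}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of local exponential stability]
{A short proof of local exponential stability for differential equations with a H\"older--continuous driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Young differential equations, fractional Brownian motion, linearized stability.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garrido-Atienza, Neuenkirch and Schmalfu{\ss} on the local exponential stability of the zero solution of a differential equation driven by a H\"older path of order greater than $1/2$. Adding the tail of the noise integral to the solution produces an ordinary differential equation, to which the classical linearization argument applies. The proof needs less than temperedness of the driver and gives an explicit neighborhood of attraction.
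\end{abstract}

\maketitle

\section{Introduction}

We consider, near the origin of $\RR^d$, the equation
\begin{equation}\label{eq}
du(t)=F(u(t))\,dt+G(u(t))\,d\omega(t),\qquad u(0)=u_0,
\end{equation}
where the path $\omega$ is locally H\"older--continuous of order $\beta'>1/2$, as are almost all paths of a fractional Brownian motion with Hurst index $H>\beta'$. Suppose that $F(0)=0$, $G(0)=0$, $DG(0)=0$, and that all eigenvalues of $DF(0)$ have real part less than $-\lambda<0$. Garrido-Atienza, Neuenkirch and Schmalfu{\ss} \cite{GNS} proved that the zero solution is then locally exponentially stable with any rate below $\lambda$, provided that the H\"older seminorms $W_n$ of $\omega$ on the intervals $[n,n+1]$ grow subexponentially. Their proof truncates the coefficients at a different, path--dependent radius on each of these intervals. It combines H\"older estimates for semigroup convolutions with a discrete Gronwall lemma, and then removes the truncations by showing that the radii are tempered.

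The truncation method was carried over to rough equations in \cite{GS,Hesse}, and several other methods have appeared since. Duc, Hong and Cong \cite{DHC19} and Duc \cite{Duc} use Lyapunov's direct method, in \cite{Duc} by means of an equation for the angular part of the solution and random norms. In \cite{DHC24,DJ} a Doss--Sussmann transformation is applied between greedy stopping times. Ghani Varzaneh and Riedel \cite{GVR} deduce stability from the multiplicative ergodic theorem and a stable manifold theorem. These works reach situations that we do not treat, in particular $DG(0)\neq0$, and for this they use probabilistic assumptions on the driver.

Our purpose is to show that the theorem of \cite{GNS} needs none of these tools. We follow the solution up to the first time $\tau$ at which its norm reaches $\delta e^{-\lambda t}$. Because $G$ is quadratically small, Young's inequality shows that the tail
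\[
z(t)=\int_t^\tau G(u)\,d\omega
\]
is of size $S\delta^2e^{-\lambda t}$, where $S=\sum_n e^{-\lambda n}W_n$. The function $u+z$ is continuously differentiable and agrees with $u$ at $\tau$. For small $\delta$, the ordinary variation of constants formula applied to $u+z$ shows that no such $\tau$ exists. Thus the noise is estimated only once, and the stability estimate involves neither a convolution against $d\omega$ nor a chain rule for Young integrals. We obtain
\[
\|u(t)\|\le C\|u_0\|e^{-\lambda t}\quad\text{for all }t\ge0,\qquad\text{whenever }\|u_0\|\le\frac{c}{1+S},
\]
with constants $c,C>0$ that do not depend on $\omega$.

The ingredients have precedents. The last step is the classical argument of Lyapunov and Perron, see \cite[Chapter 13]{CL}. Lemma \ref{noise} is a version of the usual absorption estimate for Young equations, and the observation that $DG(0)=0$ makes the noise term small on unit intervals is already the basis of \cite{GNS}. Li and Ying \cite{LY} treat the Young integral as the forcing of an ordinary differential equation in their study of non--explosion. Removing a perturbation by means of its tail integral is an old device of asymptotic integration, see \cite{HL}.

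Section \ref{s:ex} solves a scalar example that explains the sum $S$. Section \ref{s:pre} states the two standard results that we quote, namely Young's inequality and the existence and uniqueness theorem. Section \ref{s:de} contains the hypotheses and the estimate of the noise integral, and stability is proved in Section \ref{s:st}.

\section{An explicit solution for quadratic scalar noise}\label{s:ex}

This section is only motivation. For $\kappa>0$ and a continuously differentiable scalar path $\omega$, the equation $du=-\kappa u\,dt+u^2\,d\omega$ is solved by
\[
u(t)=\frac{u_0e^{-\kappa t}}{1-u_0\int_0^te^{-\kappa s}\omega'(s)\,ds}
\]
as long as the denominator is positive. Hence $|u(t)|\le2|u_0|e^{-\kappa t}$ for all $t\geq 0$ if
\[
|u_0|\sum_{n\ge0}e^{-\kappa n}\max_{[n,n+1]}|\omega'|\le\frac12 .
\]
So the driver may grow exponentially, as long as it grows more slowly than the linear part contracts. Some such restriction is necessary: if $\omega'(t)=e^{\kappa t}$, every solution with $u_0>0$ explodes at time $1/u_0$.

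\section{Preliminaries}\label{s:pre}

Throughout, $1/2<\beta<\beta'\le1$, and $\omega:[0,\infty)\to\RR^m$ is $\beta'$--H\"older--continuous on compact intervals. For a function $f$ on a compact interval $J$ we write
\[
\|f\|_{\infty,J}=\sup_{t\in J}\|f(t)\|,\qquad
\sn{f}_{\beta,J}=\sup_{s<t\text{ in }J}\frac{\|f(t)-f(s)\|}{(t-s)^\beta},
\]
and $\|f\|_{\beta,J}=\|f\|_{\infty,J}+\sn{f}_{\beta,J}$. The seminorm is zero if $J$ is a point. We set
\[
W_n=\sn{\omega}_{\beta',[n,n+1]},\qquad n=0,1,2,\dots
\]

For $g\in C^\beta([s,t];L(\RR^m,\RR^d))$ the Young integral $\int_s^tg\,d\omega$ exists as a limit of Riemann sums and is additive in the interval. There is a constant $K=K(\beta,\beta')\ge1$ such that
\begin{equation}\label{young}
\Big\|\int_s^tg\,d\omega-g(s)(\omega(t)-\omega(s))\Big\|
\le K\sn{g}_{\beta,[s,t]}\sn{\omega}_{\beta',[s,t]}(t-s)^{\beta+\beta'},
\end{equation}
see \cite{Young} or \cite[Theorem 6.8]{FV}. In particular,
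\begin{equation}\label{young2}
\sn{\int_0^{\cdot}g\,d\omega}_{\beta,J}\le KW_n\|g\|_{\beta,J}
\qquad\text{for } J\subset[n,n+1].
\end{equation}

A solution of \eqref{eq} on $[0,T]$ is a $\beta$--H\"older--continuous function $u$, with values in the domain of $F$ and $G$, such that
\begin{equation}\label{int}
u(t)=u_0+\int_0^tF(u(s))\,ds+Z(t),\qquad\text{where }Z(t)=\int_0^tG(u(s))\,d\omega(s).
\end{equation}
We use the following special case of the theorem of Nualart and R\u{a}\c{s}canu \cite{NR}.

\begin{theorem}\label{exist}
If $F\in C^1(\RR^d;\RR^d)$ and $G\in C^2(\RR^d;L(\RR^m,\RR^d))$ have compact support, then for all $u_0\in\RR^d$ and $T>0$ equation \eqref{eq} has exactly one solution on $[0,T]$.
\end{theorem}

\section{Differential equations with a flat diffusion coefficient}\label{s:de}

From now on we assume, for some $\rho>0$ and $\lambda>0$:
\begin{itemize}
\item[(H1)] $F:\bar B(0,\rho)\to\RR^d$ is of class $C^1$ and $G:\bar B(0,\rho)\to L(\RR^m,\RR^d)$ is of class $C^2$, with bounded derivatives;
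\item[(H2)] $F(0)=0$, $G(0)=0$ and $DG(0)=0$;
\item[(H3)] $\operatorname{Re}\sigma(A)<-\lambda$, where $A=DF(0)$;
\item[(H4)] $S=\sum_{n\ge0}e^{-\lambda n}W_n<\infty$.
\end{itemize}
Conditions (H1)--(H3) are those of \cite{GNS}, while (H4) is weaker than their condition on $\omega$, see Remark \ref{compare}.

Put $\hat F(x)=F(x)-Ax$, and let $L>0$ bound $\|DF\|$ and $\|D^2G\|$. Then $\|A\|\le L$, and by (H2)
\begin{equation}\label{coef}
\|F(x)\|\le L\|x\|,\qquad\|DG(x)\|\le L\|x\|,\qquad\|G(x)\|\le L\|x\|^2 .
\end{equation}
By (H3) and $\hat F(x)=o(\|x\|)$, we can fix $\nu>\lambda$, $M\ge1$ and then $r\in(0,\rho/2]$ such that
\begin{equation}\label{lin}
\|e^{At}\|\le Me^{-\nu t}\quad\text{for }t\ge0,\qquad
\|\hat F(x)\|\le\frac{\nu-\lambda}{4M}\|x\|\quad\text{for }\|x\|\le r .
\end{equation}

\begin{remark}\label{mildrem}
The theorem of \cite{GNS} is phrased for the mild equation
\begin{equation}\label{mild}
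u(t)=e^{At}u_0+\int_0^te^{A(t-s)}\hat F(u(s))\,ds+\int_0^te^{A(t-s)}G(u(s))\,d\omega(s).
\end{equation}
We shall not use this form, but we check that it has the same $\beta$--H\"older solutions as \eqref{int}. By \eqref{young}, the Riemann sums of the last integral and of $\int_0^te^{A(t-s)}dZ(s)$ along a partition $(t_i)$ differ by $O(\sum_i(t_{i+1}-t_i)^{\beta+\beta'})$, which tends to zero with the mesh. Integration by parts shows that both integrals equal $Z(t)+\int_0^te^{A(t-s)}AZ(s)\,ds$. Hence \eqref{mild} says precisely that $v=u-Z$ solves $v'=Av+AZ+\hat F(u)$ with $v(0)=u_0$. The right--hand side is $F(u)$, so this is \eqref{int}.
\end{remark}

The next lemma is our only estimate of the noise.

\begin{lemma}\label{noise}
Let $u$ be a solution on $[0,T]$ and let $J\subset[n,n+1]\cap[0,T]$ be a compact interval. If $\|u\|_{\infty,J}\le a\le\rho$ and $2KLaW_n\le1$, then
\[
\sn{Z}_{\beta,J}\le2KL(1+L)W_na^2\qquad\text{and}\qquad\sn{u}_{\beta,J}\le(1+2L)a .
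\]
\end{lemma}

\begin{proof}
By \eqref{int} and \eqref{coef} we have $\sn{u}_{\beta,J}\le La+\sn{Z}_{\beta,J}$. On $\bar B(0,a)$ the map $G$ is bounded by $La^2$ and has Lipschitz constant $La$. Thus \eqref{young2} gives
\[
\sn{Z}_{\beta,J}\le KW_n\big(La^2+La\sn{u}_{\beta,J}\big)
\le KL(1+L)W_na^2+\tfrac12\sn{Z}_{\beta,J}.
\]
Since $\sn{Z}_{\beta,J}$ is finite, the first bound follows. It implies $\sn{Z}_{\beta,J}\le(1+L)a$, and hence the second.
\end{proof}

\section{Local exponential stability}\label{s:st}

Define the constants
\[
C_1=2KL(1+L)e^{\lambda},\qquad C_2=MC_1\Big(1+\frac{L}{\nu-\lambda}\Big).
\]

\begin{lemma}\label{barrier}
Let $0<\delta\le r$ and $8C_2S\delta\le1$. Every solution $u$ on an interval $[0,T]$ with $\|u_0\|\le\delta/(2M)$ satisfies $\|u(t)\|<\delta e^{-\lambda t}$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Otherwise there is a first time $\tau\in(0,T]$ with $\|u(\tau)\|=\delta e^{-\lambda\tau}$, and $\|u(t)\|\le\delta e^{-\lambda t}$ on $[0,\tau]$. Lemma \ref{noise} applies on each non--empty interval $[n,n+1]\cap[0,\tau]$ with $a=\delta e^{-\lambda n}$, because $2KLaW_n\le2KLS\delta\le C_2S\delta\le1$. Adding the increments of $Z$ over these intervals, we find that the tail $z(t)=Z(\tau)-Z(t)$ satisfies
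\begin{equation}\label{tail}
\|z(t)\|\le2KL(1+L)\delta^2\sum_{n\ge\lfloor t\rfloor}e^{-2\lambda n}W_n
\le C_1S\delta^2e^{-\lambda t},\qquad t\in[0,\tau].
\end{equation}

By \eqref{int}, the function $y=u+z$ is continuously differentiable on $[0,\tau]$, with
\[
y'=F(u)=Ay+\hat F(u)-Az,\qquad y(\tau)=u(\tau).
\]
The classical variation of constants formula therefore yields
\[
u(\tau)=e^{A\tau}\big(u_0+z(0)\big)+\int_0^\tau e^{A(\tau-t)}\big(\hat F(u(t))-Az(t)\big)\,dt .
\]
We multiply by $e^{\lambda\tau}$ and use \eqref{lin}, \eqref{tail} and $\int_0^\tau e^{-(\nu-\lambda)(\tau-t)}dt\le1/(\nu-\lambda)$. This gives
\begin{align*}
\delta&\le M\big(\|u_0\|+C_1S\delta^2\big)
+\frac{M}{\nu-\lambda}\Big(\frac{\nu-\lambda}{4M}\,\delta+LC_1S\delta^2\Big)\\
&\le\frac\delta2+\frac\delta4+C_2S\delta^2\le\frac78\,\delta,
\end{align*}
a contradiction.
\end{proof}

We can now state the stability theorem.

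\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)} and let $c=\min\{r,1/(8C_2)\}/(2M)$. If
\[
\|u_0\|\le\frac{c}{1+S},
\]
then \eqref{eq}, or equivalently \eqref{mild}, has a unique solution $u$ on every interval $[0,T]$. For all $t\ge0$ and $n=0,1,2,\dots$ it satisfies
\begin{equation}\label{decay}
\|u(t)\|\le2M\|u_0\|e^{-\lambda t},\qquad
\|u\|_{\beta,[n,n+1]}\le4M(1+L)\|u_0\|e^{-\lambda n}.
\end{equation}
The constants $c$, $M$ and $L$ do not depend on $\omega$.
\end{theorem}

\begin{proof}
Lemma \ref{barrier} applies with $\delta=2M\|u_0\|$ if $u_0\ne0$, and with every small $\delta>0$ if $u_0=0$. So any solution obeys the first bound in \eqref{decay} on its interval of definition, and stays in the open ball $B(0,\rho/2)$.

Take compactly supported maps on $\RR^d$, of class $C^1$ and $C^2$ respectively, that agree with $F$ and $G$ on $\bar B(0,\rho/2)$. Theorem \ref{exist} gives a global solution for these coefficients. It solves \eqref{eq} up to and including the first time at which its norm equals $\rho/2$. By the previous paragraph there is no such time, so it solves \eqref{eq} globally. Conversely, any solution of \eqref{eq} stays in $B(0,\rho/2)$ and so solves the modified equation, which proves uniqueness.

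Finally, Lemma \ref{noise} with $J=[n,n+1]$ and $a=2M\|u_0\|e^{-\lambda n}$ gives the second bound in \eqref{decay}.
\end{proof}

\begin{remark}\label{compare}
Theorem \ref{main} contains the main theorem of \cite{GNS}. There, in addition to (H1)--(H3), it is assumed that
\[
\lim_{t\to\pm\infty}\frac1t\log^+\sn{\omega}_{\beta',[t,t+1]}=0 .
\]
This implies $W_n\le e^{\lambda n/2}$ for large $n$, and hence (H4). The conclusion there is decay, in a neighborhood of zero depending on $\omega$, with the rates $\lambda-\epsilon-\log(1+\hat\epsilon)$ for admissible $\epsilon,\hat\epsilon>0$. All these rates are smaller than $\lambda$, so \eqref{decay} gives them simultaneously, in the supremum norm and in the H\"older norm. The exploding example of Section \ref{s:ex} shows that the exponent $\lambda$ in (H4) cannot in general be replaced by a number larger than $-\max\operatorname{Re}\sigma(A)$.
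\end{remark}

\begin{remark}
Let $\omega$ be a fractional Brownian motion with Hurst index $H>1/2$, and choose $1/2<\beta<\beta'<H$. The $W_n$ are identically distributed, and $\EE W_0<\infty$ by Kolmogorov's continuity criterion. Therefore $\EE S=\EE W_0/(1-e^{-\lambda})<\infty$, and Theorem \ref{main} applies to almost every path, with the measurable radius $c/(1+S)$. By Markov's inequality, for a deterministic $u_0$ the solution is global and satisfies \eqref{decay} with probability at least $1-(1+\EE S)\|u_0\|/c$.
\end{remark}

\end{document}
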